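\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\def\sC{\mathscr C}\def\sL{\mathscr L}\def\sN{\mathscr N}
\def\sO{\mathscr O}\def\sP{\mathscr P}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\fC{\mathfrak C}\def\fE{\mathfrak E}
\def\CC{\mathbb C}\def\EE{\mathbb E}\def\FF{\mathbb F}
\def\PP{\mathbb P}\def\TT{\mathbb T}
\def\Po{\PP^1}\def\Pf{\PP^4}\def\Ao{\mathbb A^1}
\def\Ga{\Gamma}\def\Si{\Sigma}\def\bmu{\boldsymbol\mu}
\def\Ob{\mathcal Ob}
\def\vl{^{\mathrm{vir}}_{\mathrm{loc}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

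\title[Irregular MSP fields]{A short proof of the vanishing\\ for irregular MSP fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Li stated that, in the torus localization of Mixed-Spin-P fields, an
irregular graph has weakly trivial virtual cycle unless it is a pure loop.
We show by an example that the exception must also include certain loops with
legs or edges attached. For all other irregular graphs we give a short proof of
the vanishing. It replaces each edge from level $0$ to level $\infty$ by a
linear map between two lines.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CLLL,CLLL2}, Chang, Li, Li and Liu used Mixed-Spin-P (MSP) fields to
relate the GW invariants of the quintic threefold
$Q=(\sum x_i^5=0)\subset\Pf$ to the FJRW invariants of the Fermat quintic.
The relations come from torus localization, and their use depends on discarding
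the terms of irregular graphs, following Chang and Li \cite{CL2}. This paper
gives a new proof of that vanishing, and corrects its statement.

Fix narrow numerical data $(g,\gamma,\mathbf d)$. The moduli $\cW$ of stable
MSP fields is a separated DM stack with an action of $T=\mathbb G_m$, a perfect
obstruction theory, and a cosection whose degeneracy locus $\cW^-$ is proper
\cite{CLLL}. The fixed locus $\cW^T$ is a disjoint union of substacks
$\cW_{(\Ga)}$ indexed by flat decorated graphs \cite{CLLL2}. Each has a
cosection localized cycle \cite{KL}
$$[\cW_{(\Ga)}]\vl\in A_*(\cW_{(\Ga)}\cap\cW^-).$$
Chow groups have rational coefficients. We omit $T$ from their notation, since
it acts trivially on $\cW^T$ and on its obstruction theory. A class on a proper
closed substack of $\cW^T$ is \emph{weakly trivial}, written $\sim0$, if it
becomes zero on some larger proper closed substack.

The vertices of $\Ga$ have level $0$, $1$ or $\infty$, and $E_{0\infty}$ is the
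set of edges from level $0$ to level $\infty$. The graph is irregular if it has
an irregular vertex (Definition \ref{regular}).

\begin{defi}
A dressed loop in $\Ga$ is a cycle of edges in $E_{0\infty}$ such that
\begin{enumerate}
\item its vertices have genus zero and meet no other edge of $E_{0\infty}$;
\item its vertices of level $0$ have degree zero;
\item at its vertices of level $\infty$, all legs and all other flags have
monodromy $\zeta_5=\exp(2\pi\sqrt{-1}/5)$.
\end{enumerate}
\end{defi}

\begin{theo}\label{main}
If a flat graph $\Ga$ has an irregular vertex that is not on a dressed loop, then
$[\cW_{(\Ga)}]\vl\sim0$. In particular this holds for every irregular graph
without dressed loops.
\end{theo}

The statement of \cite[Thm.\,1.2]{CL2} excludes only \emph{pure loops}, that is,
cycles of unstable vertices with nothing attached. So it also covers graphs,
other than pure loops, whose irregular vertices all lie on dressed loops. We do
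not prove the vanishing for that family, because it fails there.

\begin{prop}\label{counter}
For $g=1$, $\gamma=((1,\rho))$ and $\mathbf d=(2,2)$, there is an irregular flat
graph $\Ga$, not a pure loop, such that $[\cW_{(\Ga)}]\vl$ is a zero-cycle of
nonzero degree. This cycle is not weakly trivial.
\end{prop}

The discrepancy arises in the proofs of \cite[Prop.\,4.1, Lemma 4.3]{CL2}. They
assume that trimming edges and forgetting legs does not create a pure loop, but
these operations turn a dressed loop into one. The main consequence drawn in
\cite{CL2} survives: away from dressed loops, only regular vertices of level
$\infty$ contribute to the localization formula.

Three ideas in our proof are due to Chang and Li: forget the legs of type
$\zeta_5$ and $(1,\rho)$, trim the strings, and reach a negative virtual
dimension. The later proofs in \cite{CGLL,CLeL}, for other master spaces, follow
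their strategy. Our simplification is to pass first to a fiber product $Y_G$ of
moduli of stable maps and of spin curves with fields. It involves no edge
curves, no level $1$, and no gauge fields. One projection to $Y_G$ replaces the
comparison of four virtual cycles in \cite[\S3]{CL2} and the trimming results
of \cite[\S3]{CLLL2}. The dimension count is done one vertex at a time. All
strings are removed together by a scaling $u\mapsto tu$, which replaces the
induction and the analysis of cones in \cite[\S\S5--7]{CL2}. No result of
\cite{CL2} is used.

\section{Irregular graphs}

The first two subsections recall the setting of \cite{CLLL} and
\cite[\S2]{CLLL2}.

\subsection{MSP fields}
Let $\Si\subset\sC$ be a pointed twisted curve with line bundles $\sL$ and $\sN$,
where $\sL\oplus\sN$ is representable. A marking is either stacky, labeled by the
monodromy $\zeta_5^m\neq1$ of $\sL$, or non-stacky, labeled by $(1,\varphi)$ or
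$(1,\rho)$. Put $\sP=\sL^{-5}\otimes\omega^{\log}_\sC$ and
$$\sL^{\log}=\sL(-\Si_{(1,\varphi)}),\qquad \sP^{\log}=\sP(-\Si_{(1,\rho)}),$$
$$\cU=(\sL^{\log})^{\oplus5}\oplus\sP^{\log},\qquad
\cV=(\sL\otimes\sN\otimes\mathbf L_1)\oplus\sN,$$
where $\mathbf L_1$ is the weight one character of $T$. An MSP field consists of
these data and sections $(\varphi,\rho)$ of $\cU$ and $(\nu_1,\nu_2)$ of $\cV$,
such that none of the pairs $(\varphi,\nu_1)$, $(\rho,\nu_2)$, $(\nu_1,\nu_2)$
has a zero. Its degree is $\mathbf d=(\deg\sL\otimes\sN,\deg\sN)$. It is stable
if it has finitely many automorphisms.

The obstruction theory of $\cW$, relative to the smooth stack $\cD$ of all
$(\sC,\Si,\sL,\sN)$, is $R\pi_*(\cU\oplus\cV)$. Let $w=\rho\sum\varphi_i^5$. The
cosection is zero on $H^1(\cV)$. On $H^1(\cU)$ it is the map to
$H^1(\omega_\sC)=\CC$ induced by
\begin{equation}\label{dw}
dw(\dot\varphi,\dot\rho)=5\rho\sum\varphi_i^4\dot\varphi_i+\dot\rho\sum\varphi_i^5 .
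\end{equation}

\subsection{Graphs of fixed fields}\label{fixed}
A $T$-fixed field determines an action of $T$ on $(\sC,\Si,\sL,\sN)$, with
rational weights, under which its sections are invariant. Its flat graph $\Ga$
has vertices $V_0\cup V_1\cup V_\infty$ and edges
$E_0\cup E_\infty\cup E_{0\infty}$. These edges join the levels $(0,1)$,
$(1,\infty)$ and $(0,\infty)$ respectively. The legs are the markings. The graph
records the genera, degrees and monodromies of the following pieces of $\sC$.

\begin{enumerate}
\item[(F1)] A vertex $v$ gives a connected $\sC_v$ on which $T$ acts trivially.
It is a curve ($v$ is \emph{stable}) or a point ($v$ is \emph{unstable}). On it,
$\nu_1=0$ at level $0$, $\varphi=\rho=0$ at level $1$, and $\nu_2=0$ at level
$\infty$. Hence $\sL$ has weight zero at level $0$ and nonzero weight at level
$1$, and $\sP$ has weight zero at level $\infty$.
\item[(F2)] For $e\in E_0\cup E_\infty$, the curve $\sC_e$ is smooth and
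rational, with nontrivial action. It can be stacky only at an end of level
$\infty$. If $e\in E_0$, then $\rho=0$ and $\deg\sL>0$ on it. If $e\in E_\infty$,
then $\varphi=0$ and $\deg\sL<0$ on it.
\item[(F3)] For $e\in E_{0\infty}$, we have $\deg\sL|_{\sC_e}=0$. Either
$\sC_e\cong\Po$ with nontrivial action, or $\sC_e$ is \emph{broken}: it consists
of one curve of each kind in (F2), meeting at level $1$. Its end of level
$\infty$ is a non-stacky node or marking of $\sC$.
\item[(F4)] The nodes between different pieces are exactly the unbalanced ones,
meaning that the two tangent weights have nonzero sum.
\end{enumerate}

A stable vertex of level $0$ carries a stable map $[\varphi]$ to $\Pf$, and one
of level $\infty$ carries a stable $5$-spin curve. Indeed, a destabilizing
component would give the field infinitely many automorphisms. Also,
$\omega^{\log}_\sC$ has weight zero at nodes and markings, so there $\sL$ has
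weight zero if and only if $\sP$ does.

Let $\cW_\Ga$ be the stack of fixed fields together with an identification of
their flat graph with $\Ga$. It is an $\Aut(\Ga)$-torsor over $\cW_{(\Ga)}$, so
$[\cW_\Ga]\vl$ pushes forward to $|\Aut(\Ga)|\cdot[\cW_{(\Ga)}]\vl$. We may
therefore work with $\cW_\Ga$.

\subsection{The core of a graph}
A \emph{half-edge} is a leg or a flag. A flag of $e\in E_\infty$ at level
$\infty$ has monodromy $\exp(-2\pi\sqrt{-1}\deg\sL|_{\sC_e})$. We give each
half-edge $a$ of level $0$ or $\infty$ an \emph{index} $m_a$. The flags of
$E_{0\infty}$ have index $0$. For the others,
$$m_a=\begin{cases}
1&\text{at level }0,\\
m&\text{at level $\infty$, if the monodromy is $\zeta_5^m$ with }1\le m\le4,\\
5&\text{at level $\infty$, if the monodromy is trivial.}
\end{cases}$$
In these terms, the definition of regularity in \cite{CLLL2,CL2} reads as follows.

\begin{defi}\label{regular}
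A stable $v\in V_\infty$ is regular if all its indices are $1$ or $2$, or if
$g_v=0$ and its indices are $(1^{2+k}4)$ or $(1^{1+k}23)$ with $k\ge0$. An
unstable $v\in V_\infty$ is regular unless $\sC_v$ is a non-stacky node or
marking. The other vertices in $V_\infty$ are irregular.
\end{defi}

\begin{defi}
The core of $\Ga$ is the following graph. Its vertices are those in
$V_0\cup V_\infty$, except the regular unstable ones in $V_\infty$. Its edges are
$E_{0\infty}$. All other half-edges at its vertices become legs. Each unstable
vertex receives extra legs of index $1$ until it is trivalent.
\end{defi}

By (F3), the core contains both ends of each edge in $E_{0\infty}$. It is an
\emph{indexed graph} in the following sense. Each vertex has a level, $0$ or
$\infty$, a genus $g_v$, and at level $0$ a degree $d_v$. Edges join different
levels, and their flags have index $0$. Legs have indices in $\{1,\dots,5\}$,
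equal to $1$ at level $0$. Finally, a vertex with $n_v$ half-edges has
$2g_v-2+n_v>0$, unless it has level $0$ and $d_v>0$.

A vertex has \emph{type} $(m_1m_2m_3)$ if it has genus zero, exactly three
half-edges with these indices, and degree zero in case its level is $0$.
A \emph{string} is a level $0$ vertex of type $(011)$, together with its edge.

\section{The virtual cycle $[\cW_\Ga]\vl$}

\subsection{Virtual pullback}
We use derived stacks only to make obstruction theories compatible, and we write
the same letter for a derived stack and its truncation. Let $\EE$ be a perfect
complex of amplitude $[0,1]$ on a smooth Artin stack. Its total space $\Tot(\EE)$
is quasi-smooth, and its obstruction space $\Ob=H^1(\TT)$ at a point is a
quotient of $H^1(\EE)$. For a direct image of a vector bundle, this gives the
usual obstruction theory of the moduli of sections \cite{CL1,KMMP}.

Let $X$ and $Y$ be quasi-smooth DM stacks with cosections $\sigma_X$ and
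$\sigma_Y$, and with degeneracy loci $X^-$ and $Y^-$. A morphism $f:X\to Y$ is
quasi-smooth exactly when $df:\Ob_X\to f^*\Ob_Y$ is surjective. We call $f$
\emph{compatible} if $\sigma_X=\sigma_Y\circ df$ at every closed point. (The
localized cycle is built on integral substacks, so it depends only on these
values.) If $f$ is quasi-smooth and compatible, then
\cite[Lemma 2.3, Thm.\,2.6]{CKL} gives
\begin{equation}\label{pull}
X^-=f^{-1}(Y^-)\quad\text{and}\quad [X]\vl=f^![Y]\vl .
\end{equation}
Here $f^!$ is the virtual pullback of \cite{Man}. It commutes with proper
pushforward, and it is the flat pullback when $f$ is flat.

\subsection{Fields on an indexed graph}
Let $G$ be an indexed graph. For each vertex $v$, consider a genus $g_v$ twisted
curve $C_v$ with a non-stacky marking $x_a$ for each half-edge $a$ at $v$, and a
representable line bundle $L_v$. Put
$$P_v=L_v^{-5}\otimes\omega^{\log}_{C_v}\Bigl(-\sum m_ax_a\Bigr).$$
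If $m_a=0$, the residue identifies $P_v|_{x_a}$ with $L_v^{-5}|_{x_a}$. Let $M_v$
be the derived stack of such $(C_v,L_v)$ with a section $(\varphi,\rho)$ of
$L_v^{\oplus5}\oplus P_v$, subject to an open condition. At level $0$, $\varphi$
has no zeros and defines a stable map of degree $d_v$. At level $\infty$, $\rho$
has no zeros and $C_v$ is stable.

An edge $e$ gives markings $p_e$ at level $0$ and $q_e$ at level $\infty$. Let
$\cB_G$ be the smooth stack of collections $(C_v,L_v)$, together with a linear
map $u_e:L|_{p_e}\to L|_{q_e}$ for each edge. Let $C$ be the nodal curve obtained
by gluing each $p_e$ to $q_e$. We define a sheaf $\cF$ on $C$, flat over $\cB_G$,
by the exact sequence
\begin{equation}\label{F}
0\to\cF\to\bigoplus_v\bigl(L_v^{\oplus5}\oplus P_v\bigr)\to
\bigoplus_e\bigl(L^{\oplus5}|_{q_e}\oplus P|_{p_e}\bigr)\to0,
\end{equation}
where the surjection is
\begin{equation}\label{glue}
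(\varphi,\rho)\mapsto
\bigl(\varphi(q_e)-u_e\varphi(p_e),\ \rho(p_e)+u_e^5\rho(q_e)\bigr)_e .
\end{equation}

\begin{defi}
Let $Y_G\subset\Tot(R\pi_*\cF)$ be the open substack where the data at each
vertex $v$ lie in $M_v$.
\end{defi}

We can write $Y_G$ as a fiber product. Let $X_0=K_{\Pf}$ and
$X_\infty=[\CC^5/\bmu_5]$, the targets of evaluation at $p_e$ and $q_e$. Let
$Z=[\sO_{\Pf}(-1)/\bmu_5]$ be the usual correspondence between them. A point of
$Z$ consists of lines $L$ and $L'$, nonzero vectors $x\in L^{\oplus5}$ and
$r\in L'^{-5}$, and a map $u:L\to L'$. Its images are $(L,x,-u^5r)\in X_0$ and
$(L',ux,r)\in X_\infty$. Then \eqref{F} says that
\begin{equation}\label{fiber}
Y_G=\Bigl(\prod_vM_v\Bigr)\times_{(X_0\times X_\infty)^{E(G)}}Z^{E(G)}.
\end{equation}
All fiber products are derived. In particular $Y_G$ is DM and of finite type.

On a section of $\cF$, the form $w=\rho\sum\varphi_i^5$ has poles only at the
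markings of index $0$. These poles are simple, and by \eqref{glue} the residues
at $p_e$ and $q_e$ are opposite. So $w$ is a polynomial map $\cF\to\omega_C$.
With the trace, it defines a morphism
$$Y_G\to\Tot(R\pi_*\omega_C)\to\Tot(\CC[-1]).$$
The target has obstruction space $\CC$, so the differential is a cosection
$\sigma$ of $\Ob_{Y_G}$. This is the construction of \cite{CL1,CLL}, read as a
shifted one-form as in \cite{KP}.

We compare cosections by means of \emph{polar parts}. Choose a general point $z$
on each component of $C$. These points form an ample divisor, so $H^1(\cF)$, and
hence the obstruction space, is spanned by the classes of polar parts
$\tau=(\dot\varphi,\dot\rho)$ at these points. On them,
\begin{equation}\label{res}
\sigma(\tau)=\res_z dw(\tau).
\end{equation}
Note also that $Y_G=\prod Y_\Lambda$ over the connected components $\Lambda$ of
$G$, and that $\sigma$ is the sum of the cosections of the factors.

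\subsection{Projection to the core}

\begin{prop}\label{project}
Let $G$ be the core of $\Ga$. There is a quasi-smooth compatible morphism
$\cW_\Ga\to Y_G$.
\end{prop}

The proof rests on one computation.

\begin{lemm}\label{line}
Let $A$ be a smooth rational twisted curve with nontrivial $T$-action,
non-stacky away from a fixed point $x$. Let $M$ be a linearized line bundle of
weight zero at $x$. Then $H^1(M)^T=0$. If $\deg M<0$, then $H^0(M)^T=0$. If
$\deg M$ is a non-negative integer, then $H^0(M)^T\to M|_x$ is bijective.
\end{lemm}

\begin{proof}
An invariant section of $M$ that vanishes at $x$ is zero, since its leading
Taylor term would have nonzero weight. The same applies to
$M^\vee\otimes\omega_A(x)$, which also has weight zero at $x$. Hence
$H^0(M^\vee\otimes\omega_A)^T=0$, and $H^1(M)^T=0$ by duality. The case
$\deg M<0$ is clear. In the last case $H^0(M)\to M|_x$ is surjective, and it
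remains so on invariants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{project}]
Let $\cD_\Ga$ be the stack of $T$-equivariant $(\sC,\Si,\sL,\sN)$, with the
unbalanced nodes and the pieces between them labeled by $\Ga$. As $T$ is linearly
reductive, equivariant deformation theory is the invariant part of ordinary
deformation theory. So $\cD_\Ga$ is smooth, with tangent complex $(\TT_\cD)^T$,
and the unbalanced nodes persist over it. We shrink it to a neighborhood of the
image of $\cW_\Ga$ where the pieces have the shapes, degrees and weights of
\S\ref{fixed}.

The stack $\cW_\Ga$ is open in the total space of $\EE=R\pi^T_*(\cU\oplus\cV)$
over $\cD_\Ga$, where $R\pi_*^T$ is the invariant part of $R\pi_*$. The triangle
$\EE\to\TT_{\cW_\Ga}\to\TT_{\cD_\Ga}$ maps to the invariant part of the same
triangle for $\cW\to\cD$. This map is an isomorphism on the outer terms, hence on
the middle one. So the derived structure induces the fixed obstruction theory of
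\cite{GP}, which defines $[\cW_\Ga]\vl$.

We will construct $h:\cD_\Ga\to\cB_G$ and a splitting
\begin{equation}\label{split}
\EE\cong h^*R\pi_*\cF\oplus\FF .
\end{equation}

\emph{Unstable vertices.} Let $v$ be an unstable vertex that belongs to the core.
If $\sC_v$ is an unmarked smooth point, it has level $0$, and we mark it by
$(1,\rho)$. This does not change $\cU$. Now $\sC_v$ is a non-stacky node or
marking. Insert there a $\Po$ with trivial action, whose points $0$ and $\infty$
carry the two branches, or the branch and the marking. Pull back $\sL$ and the
fields. The contraction of this $\Po$ has derived direct image $\cU$ on $\cU$ and
$\omega$ on $\omega$, so it changes neither $R\pi_*^T\cU$ nor the cosection.
Thus, in studying $\cU$, we may assume that $\sC_v$ is a curve for every core
vertex. Both $\sL$ and $\sP$ have weight zero on it.

\emph{Level $1$.} Normalize the nodes between pieces that lie at vertices of
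level $1$. All weights of $\cU$ there are nonzero, so $R\pi^T_*\cU$ is unchanged.
The curve becomes $\sC'\sqcup\sC''$, where $\sC'$ consists of the core vertices
and all edges of $\Ga$ meeting them. Put
$\FF=R\pi_*^T(\cU|_{\sC''})\oplus R\pi_*^T\cV$. On $\sC''$ we have $\varphi=0$,
hence $dw=0$. So the cosection kills $H^1(\FF)$.

\emph{Edges.} For an edge $e$ in $\sC'$, let $p_e$ and $q_e$ be its ends of level
$0$ and $\infty$, when they exist. Evaluation gives
\begin{equation}\label{edge}
R\pi^T_*(\sL^{\log}|_{\sC_e})\cong\sL|_{p_e},\qquad
R\pi^T_*(\sP^{\log}|_{\sC_e})\cong\sP|_{q_e},
\end{equation}
where the right side means zero if that end does not exist. It suffices to check
this on fibers. On an edge in $E_0$ we have $\deg\sL^{\log}\ge0>\deg\sP^{\log}$.
On an edge in $E_\infty$ we have $\deg\sL^{\log}<0$, while $\deg\sP^{\log}$ is a
non-negative integer because $\rho(q_e)\neq0$. On an unbroken edge in
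$E_{0\infty}$ both degrees are zero. Lemma \ref{line} settles these cases. For a
broken edge, the weights at the middle node are nonzero, so the invariant
cohomology is the sum of those of the two halves.

For $e\in E_{0\infty}$, follow the inverses of \eqref{edge} by evaluation at the
other end. This gives maps $u_e:\sL|_{p_e}\to\sL|_{q_e}$ and
$u_e':\sP|_{q_e}\to\sP|_{p_e}$. For sections $s$ of $\sL|_{\sC_e}$ and $s'$ of
$\sP|_{\sC_e}$, the form $s^5s'$ has opposite residues at $p_e$ and $q_e$. Hence
$u'_e=-u_e^5$. Note that $u_e=0$ at a point exactly when $\sC_e$ is broken.

\emph{Conclusion.} Compute $R\pi_*^T(\cU|_{\sC'})$ by the normalization sequence
at all $p_e$ and $q_e$, and cancel the terms matched by \eqref{edge}. What
remains is the cohomology of the vertex curves, with the following conditions
imposed: $\rho(p_e)=0$ for $e\in E_0$; $\varphi(q_e)=0$ for $e\in E_\infty$,
which is vacuous if $q_e$ is stacky; and the vanishing of \eqref{glue} for
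$e\in E_{0\infty}$.

Let $C_v$ be $\sC_v$ with the stack structure at its half-edges removed. On an
inserted $\Po$, place the last extra leg at the point $1$. Let $L_v$ be the
direct image of $\sL|_{\sC_v}$, twisted by $-x_a$ for each $a$ of index $5$. By
the choice of the indices, $L_v$ and $P_v$ are the sheaves in which $\varphi_i$
and $\rho$ lie once the conditions at markings and at $E_0\cup E_\infty$ are
imposed. This defines $h$ and proves \eqref{split}.

The first projection in \eqref{split} gives $\cW_\Ga\to Y_G$. It is quasi-smooth,
because the surjection $H^1(\cF)\to\Ob_{Y_G}$ factors through $\Ob_{\cW_\Ga}$.
It is compatible, because both cosections kill $H^1(\FF)$, and both are given by
\eqref{res} on polar parts.
\end{proof}

\subsection{Forgetting legs}

\begin{lemm}\label{forget}
Suppose that deleting a leg of index $1$ from $G$ leaves an indexed graph $G'$.
Then there is a quasi-smooth compatible morphism $Y_G\to Y_{G'}$.
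\end{lemm}

\begin{proof}
Let the leg be at $v$. Its marking does not appear in $P_v$. The stack $M_v$ is
open in the total space of a complex $\EE_v$ over a smooth stack $B_v$, as
follows. At level $0$, $B_v$ parameterizes untwisted $(C_v,L_v)$ with $L_v$ nef
and $\omega^{\log}\otimes L_v^3$ ample, and
$\EE_v=R\pi_*(L_v^{\oplus5}\oplus P_v)$. At level $\infty$, $B_v$ parameterizes
stable spin curves $(C_v,L_v,\rho)$, and $\EE_v=R\pi_*L_v^{\oplus5}$.

In both cases there is a forgetful morphism $B_v\to B'_v$. On coarse curves, it
is given by the stabilization $\epsilon:C_v\to C'_v$ and $L'_v=\epsilon_*L_v$
(for spin curves see \cite{JKV} and \cite[\S4]{CLL}). At level $0$ we have
$L_v=\epsilon^*L_v'$ and $R\epsilon_*\omega=\omega$, so $R\epsilon_*L_v=L_v'$
and $R\epsilon_*P_v=P'_v$. At level $\infty$, the degree of $L_v$ on a
contracted coarse component is $0$ or $-1$, and it is $0$ if that component has
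a marking of index $0$. So again $R\epsilon_*L_v=L'_v$.

Thus $\EE_v$ is the pullback of $\EE_v'$, compatibly with evaluation at the
markings of index $0$. By \eqref{fiber}, $Y_G=Y_{G'}\times_{B'_v}B_v$. The
projection to $Y_{G'}$ is quasi-smooth, being a base change of a morphism of
smooth stacks. The space $\Ob_{Y_G}$ is a quotient of
$\Ob_{Y_G/B_v}=\Ob_{Y_{G'}/B'_v}$. The latter is spanned by polar parts on
uncontracted components (with $\dot\rho=0$ on $C_v$ if $v$ has level $\infty$).
On these, the two cosections agree by \eqref{res}.
\end{proof}

\section{The vanishing in the absence of strings}

\begin{defi}\label{good}
A connected component $\Lambda$ of an indexed graph is good if
\begin{enumerate}
\item every vertex has a half-edge of index other than $1$ and $2$;
\item every vertex with a leg of index $1$ has type $(1mm')$ for some $m,m'$;
\item no vertex has type $(114)$ or $(123)$;
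\item some vertex does not have type $(001)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{nostring}
If $G$ has a good component $\Lambda$ without strings, then $[Y_G]\vl=0$.
\end{prop}

\begin{proof}
The stack of pairs $(C_v,L_v)$ has dimension $4g_v-4+n_v$. By Riemann--Roch,
$5\chi(L_v)+\chi(P_v)=4-4g_v+n_v-\sum m_a$. So $\vdim M_v=\sum(2-m_a)$ at both
levels. In \eqref{fiber} each edge lowers the dimension by $5$, while its two
flags contribute $4$. If $b_v$ is the number of edges at $v$, we get
\begin{equation}\label{dim}
\vdim Y_\Lambda=\sum_{v\in\Lambda}\delta_v,\qquad
\delta_v=\sum_{\text{legs $a$ at }v}(2-m_a)-\frac{b_v}2 .
\end{equation}
If $v$ has no leg of index $1$, then $\delta_v<0$ by (1). Otherwise $v$ has type
$(1mm')$. At level $0$ the type is $(001)$, by (1) and the absence of strings.
At level $\infty$, $\deg P_v=0$ forces $m+m'\equiv0 \pmod 5$, so by (3) the type
is $(001)$, $(015)$ or $(155)$. For these, $\delta_v$ is $0$, $-5/2$ and $-5$.

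By (4), $\vdim Y_\Lambda<0$. Since $Y_\Lambda$ is a factor of $Y_G$, the
proposition follows from Lemma \ref{product}.
\end{proof}

\section{Trimming the strings}

Choose $k\ge0$ strings in an indexed graph $G$. Let $G'$ be obtained by deleting
them, and turning their flags at level $\infty$ into legs of index $5$.

\begin{prop}\label{trim}
There is a closed embedding $j:Y_{G'}\times(\Pf)^k\to Y_G$, bijective on points,
where the factors $\Pf$ record $[\varphi]$ at the deleted vertices. Put
$K=Y_{G'}^-\times(\Pf)^k$. Then
\begin{equation}\label{sandwich}
Y_{G'}^-\times Q^k\subset Y_G^-\subset K,
\end{equation}
and in $A_*K$ we have $[Y_G]\vl=5^k\,[Y_{G'}]\vl\times[(\Pf)^k]$.
\end{prop}

\begin{proof}
At the vertex $v$ of a string, $C_v=\Po$, $\deg L_v=0$ and $\deg P_v=-1$. So
$M_v$ is the zero section $\Pf\subset X_0$. Writing $Z_n=(u^n=0)\subset Z$, we
get $M_v\times_{X_0}Z=Z_5$. Hence
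$$Y_G=Y^\circ\times_{X_\infty^k}Z_5^k,$$
where $Y^\circ$ is the fiber product \eqref{fiber} over the remaining vertices
and edges.

The substack $Z_1=\Pf\times B\bmu_5$ maps to the origin of $X_\infty$. Imposing
$\varphi(q_e)=0$ replaces $L$ by $L(-q_e)$, and so changes the index of $q_e$
from $0$ to $5$. Thus
$Y^\circ\times_{X_\infty^k}Z_1^k=Y_{G'}\times(\Pf)^k$, which defines $j$. Give
this product the cosection of $Y_{G'}$. By \eqref{res}, $j$ is compatible, so
$Y_G^-\subset K$. On the curves of the deleted vertices $\rho=0$, so there
$dw=\dot\rho\sum\varphi_i^5$. This gives the other inclusion in
\eqref{sandwich}.

Let $\Ao$ act on $Z_5^k$ by multiplying every $u$ by $t$. Using the action map
$Z_5^k\times\Ao\to Z_5^k$, form
$$\tilde Y=Y_G\times_{Z_5^k}(Z_5^k\times\Ao)
=Y^\circ\times_{X_\infty^k}(Z_5^k\times\Ao).$$
The second expression shows that $\tilde Y$ is quasi-smooth. Give $\tilde Y$, and
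its fibers $\tilde Y_t$ over $\Ao$, the cosections pulled back from $Y_G$.

The action fixes $Z_1$. So $Y_{G'}\times(\Pf)^k\times\Ao$ is a closed substack of
$\tilde Y$ with the same points, and its inclusion is compatible. Therefore
$\tilde Y^-\subset K\times\Ao$. By \eqref{pull}, each $[\tilde Y_t]\vl$ is the
Gysin restriction of $[\tilde Y]\vl$ to $t$. So its class in $A_*K$ is
independent of $t$.

We have $\tilde Y_1=Y_G$. At $t=0$, the action is the retraction $Z_5\to Z_1$,
which is finite, flat and lci of degree $5$. So $\tilde Y_0\to Y_G$ factors as a
flat quasi-smooth morphism $\tilde Y_0\to Y_{G'}\times(\Pf)^k$ of degree $5^k$,
followed by $j$. The resulting morphism $\tilde Y_0\to Y_{G'}$ is flat,
quasi-smooth and compatible. Now \eqref{pull} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be an irregular vertex that is not on a dressed loop. In the component of
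the core containing $v$, delete legs of index $1$ for as long as the result is an
indexed graph. Call the resulting graph $G$, and this component $\Lambda$.
Proposition \ref{project} and Lemma \ref{forget} give a quasi-smooth compatible
morphism $f:\cW_\Ga\to Y_G$.

We check that $\Lambda$ is good. If $\Lambda$ has an edge, all its vertices have
a flag of index $0$. Otherwise $v$ is its only vertex. In both cases (1) and (3)
of Definition \ref{good} hold, in the second by Definition \ref{regular}.
Condition (2) follows from (1), because no further leg can be deleted. If (4)
failed, $\Lambda$ would come from a dressed loop through $v$.

Let $G'$ be obtained by trimming all $k$ strings of $\Lambda$. On the remaining
vertices this only changes some indices from $0$ to $5$, at level $\infty$. So
$G'$ has a good component without strings. By Propositions \ref{nostring} and
\ref{trim}, $[Y_G]\vl$ is zero in $A_*K$. By \eqref{pull}, $[\cW_\Ga]\vl$ is zero
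in $A_*(f^{-1}K)$.

It remains to show that the closed substack $f^{-1}K$ is proper. For each string,
take the subcurve of $\sC$ formed by its level $0$ vertex and all edges of $\Ga$
at that vertex. It meets the rest of $\sC$ only at level $1$ and at the end $q_e$
of the string. As $u_e=0$ at every closed point, $\varphi$ vanishes at all these
points. So $GL_5^k$ acts on $(\cW_\Ga)_{\mathrm{red}}$, by transforming $\varphi$
on these $k$ subcurves alone. Under $f$, this is the standard action on the
factor $(\Pf)^k$.

The unitary group $U(5)$ is transitive on $\Pf$. So \eqref{sandwich} and
$\cW_\Ga^-=f^{-1}(Y_G^-)$ give, on closed points,
$$f^{-1}K=GL_5^k\cdot\cW_\Ga^-=U(5)^k\cdot\cW_\Ga^- .$$
Since $\cW_\Ga^-$ is proper, the first equality shows that $f^{-1}K$ has finite
type. The second shows that it is compact in the analytic topology. It is also
separated, hence proper.
\end{proof}

\section{Proof of Proposition \ref{counter}}

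Let $\Ga$ have two vertices. The first, $v_0\in V_0$, is stable of genus zero and
degree zero, with one leg $(1,\rho)$. The second, $v_\infty\in V_\infty$, is
unstable. They are joined by two edges in $E_{0\infty}$, with $\deg\sN=1$ on
each. The vertex $v_\infty$ is a non-stacky node, so $\Ga$ is irregular. As $\Ga$
has a leg, it is not a pure loop.

This graph occurs, and $\cW_\Ga^-\ne\emptyset$. To see this, choose $[x]\in Q$
and put $(\varphi,\rho,\nu_1,\nu_2)=(x,0,0,1)$ on $\sC_{v_0}=\Po$. Take both
edges broken, with fields $(xs,0,s',1)$ and $(0,s^5,1,s')$ on their halves, where
$[s:s']$ is the coordinate on each half. At $v_\infty$, glue $\sL$ so that the
values of $\rho$ match.

\subsection{The cycle of the core}
The core $G$ has two vertices of type $(001)$, and $\vdim Y_G=0$ by \eqref{dim}.
We have $M_{v_0}=X_0$ and $M_{v_\infty}=X_\infty$. On each vertex curve,
$\varphi$ is constant and $\rho$ has opposite residues at the two flags.
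Trivializing the pair $(L',r)$ at $v_\infty$ gives an \'etale cover
$\hat Y\to Y_G$ of degree $5$.

Use the second edge to eliminate $\varphi$ at $v_\infty$ and $\rho$ at $v_0$. By
\eqref{glue}, $\hat Y$ is then the derived zero locus of the section
$$\bigl((u_2-u_1)x,\ u_1^5-u_2^5\bigr)\quad\text{of}\quad
\sO^{\oplus5}\oplus\sO(-5)$$
on the total space of $\sO_{\Pf}(-1)^{\oplus2}$. As $x$ has no zeros, the
classical locus is $u_1=u_2=:u$. It is the smooth fivefold $\sO_{\Pf}(-1)$, and
its obstruction bundle is given by
$$0\to\sO(-1)\xrightarrow{(-x,\,5u^4)}\sO^{\oplus5}\oplus\sO(-5)\to\Ob\to0 .$$
Adding the residues of \eqref{dw} at the two ends of the first edge, we find
$$\sigma(a,b)=5u^4\sum x_i^4a_i+b\sum x_i^5$$
up to an overall sign. Its zero scheme is the complete intersection
$D=(u^4=\sum x_i^5=0)$. Here $[D]=4[Q]$, and the normal bundle is
$N=\sO(-4)\oplus\sO(5)$.

On a smooth variety with obstruction bundle of rank $n$, the localized cycle is
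$(-1)^n$ times the localized top Chern class of $\Ob^\vee$ with its section
$\sigma$. One sees this by computing both on the blow-up of $D$, as in
\cite[\S2]{KL}. Let $H$ be the hyperplane class. Then
$$\frac{c(\Ob^\vee)}{c(N)}=\frac{1}{(1+H)(1-4H)}=1+3H+13H^2+51H^3+\cdots .$$
By the excess intersection formula \cite[\S6.3]{Ful},
$\deg[\hat Y]\vl=-51\cdot4\cdot5=-1020$. Therefore
$$\deg[Y_G]\vl=-204 .$$

\subsection{Pulling back to $\cW_\Ga$}
We show that the morphism $f:\cW_\Ga\to Y_G$ of Proposition \ref{project} is flat
of relative dimension zero along $\cW_\Ga^-$. At a point of $\cW_\Ga^-$ we have
$u_1=u_2=0$, so both edges are broken.

In \eqref{split} we have $\FF=R\pi^T_*\cV$. The bundle $\sN$ has nonzero weight
at $v_\infty$, so we may normalize that node. The bundle
$\sL\otimes\sN\otimes\mathbf L_1$ has nonzero weight on $\sC_{v_0}$, so for it we
may discard that component. In each case we are left with a chain of rational
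curves. The bundle has degree one on the two end components, and is equivariantly
trivial on the others. By Lemma \ref{line}, $\FF$ is a vector bundle of rank two
near this point.

Equivariantly, the curve has two nodes that can be smoothed and four scalings as
automorphisms. Each of $\sL$ and $\sN$ contributes $h^1(\sO)-h^0(\sO)=0$ to the
dimension. So $\dim\cD_\Ga=-2$. Near the image point, $\cB_G$ is the stack
$[\mathbb A^2/\mathbb G_m^2]$ of $(L,L',u_1,u_2)$, which has dimension $0$. The
preimage of the origin under $h$ is the locus where both edges are broken, which
has codimension two. Both stacks are smooth, so $h$ is flat along this locus.

Thus $f$ is flat along $\cW_\Ga^-$, of relative dimension $2-2=0$. The stack
$\cW_\Ga^-=f^{-1}(Y_G^-)$ is proper and nonempty, and $Y_G^-=Q\times B\bmu_5$ is
connected. So $f$ has a constant positive degree over $Y_G^-$. By \eqref{pull},
$\deg[\cW_\Ga]\vl$ is a positive multiple of $-204$. Degree is preserved by
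pushforward between proper stacks, so $[\cW_{(\Ga)}]\vl\not\sim0$. \qed

\section{Appendix}

The following is a special case of the product formula for localized cycles. We
include a direct proof.

\begin{lemm}\label{product}
Let $X_1$ and $X_2$ be quasi-smooth DM stacks of finite type, with cosections
$\sigma_1$ and $\sigma_2$. Give $X=X_1\times X_2$ the cosection
$\sigma=\sigma_1+\sigma_2$. If $\delta=\vdim X_1<0$, then $[X]\vl=0$.
\end{lemm}

\begin{proof}
Let $\fE_i=h^1/h^0(\TT_{X_i})$, and let $\fE_i(\sigma_i)$ be the zero set of
$\sigma_i$ on it. By \cite{KL}, this set supports the intrinsic normal cone
$\fC_i$. Moreover $[X]\vl$ is the image of $[\fC_1]\times[\fC_2]$ under a
homomorphism
$$A_0\bigl((\fE_1\times\fE_2)(\sigma)\bigr)\to A_*(X^-).$$
By its construction, this homomorphism kills cycles lying over a closed substack
disjoint from $X^-=X_1^-\times X_2^-$.

Put $U=X_1-X_1^-$. The stack $\fE_1(\sigma_1)$ is a bundle stack of rank
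$-\delta$ over $X_1^-$, and of rank $-\delta-1$ over $U$. Excision and homotopy
invariance \cite{Kr} give an exact sequence
$$A_\delta(X_1^-)\to A_0(\fE_1(\sigma_1))\to A_{\delta+1}(U)\to0 .$$
The first group is zero, and the last is zero or spanned by closed points. So
$[\fC_1]$ is equivalent in $\fE_1(\sigma_1)$ to a cycle lying over a finite set
$S\subset U$. Then $[\fC_1]\times[\fC_2]$ is equivalent to a cycle over
$S\times X_2$, which is closed and disjoint from $X^-$.
\end{proof}

\begin{thebibliography}{CLLL2}

\bibitem[CGLL]{CGLL} H.-L. Chang, S. Guo, J. Li and W.-P. Li,
\emph{The theory of N-Mixed-Spin-P fields}, arXiv:1809.08806.

\bibitem[CKL]{CKL} H.-L. Chang, Y.-H. Kiem and J. Li,
\emph{Torus localization and wall crossing for cosection localized virtual
cycles}, Adv. Math. 308 (2017); arXiv:1502.00078.

\bibitem[CLeL]{CLeL} H.-L. Chang, S. Lee and J. Li,
\emph{Irregular vanishing on $\PP^2\times\PP^2$}, arXiv:2504.09552.

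\bibitem[CL1]{CL1} H.-L. Chang and J. Li,
\emph{Gromov-Witten invariants of stable maps with fields},
Int. Math. Res. Not. (2012); arXiv:1101.0914.

\bibitem[CL2]{CL2} H.-L. Chang and J. Li,
\emph{A vanishing associated with irregular MSP fields}, arXiv:1708.02902.
Our references are to the arXiv text.

\bibitem[CLL]{CLL} H.-L. Chang, J. Li and W.-P. Li,
\emph{Witten's top Chern class via cosection localization},
Invent. Math. 200 (2015); arXiv:1303.7126.

\bibitem[CLLL]{CLLL} H.-L. Chang, J. Li, W.-P. Li and C.-C. M. Liu,
\emph{Mixed-Spin-P fields of Fermat quintic polynomials}, arXiv:1505.07532.

\bibitem[CLLL2]{CLLL2} H.-L. Chang, J. Li, W.-P. Li and C.-C. M. Liu,
\emph{An effective theory of GW and FJRW invariants of quintics Calabi-Yau
manifolds}, arXiv:1603.06184.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GP]{GP} T. Graber and R. Pandharipande,
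\emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[JKV]{JKV} T. Jarvis, T. Kimura and A. Vaintrob,
\emph{Moduli spaces of higher spin curves and integrable hierarchies},
Compositio Math. 126 (2001).

\bibitem[KMMP]{KMMP} D. Kern, E. Mann, C. Manolache and R. Picciotto,
\emph{Derived moduli of sections and push-forwards}, arXiv:2210.11386.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li,
\emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

\bibitem[KP]{KP} Y.-H. Kiem and H. Park,
\emph{Cosection localization via shifted symplectic geometry}, arXiv:2504.19542.

\bibitem[Kr]{Kr} A. Kresch, \emph{Cycle groups for Artin stacks},
Invent. Math. 138 (1999).

\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs},
J. Algebraic Geom. 21 (2012).

\end{thebibliography}

\end{document}
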